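# Polynomial Asymptotic Estimates for Stochastic VASS Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stochastic VASS game is a finite graph with integer counters in which every state belongs to Demon, to Angel, or to chance. A computation ends when a counter becomes negative. Demon tries to prolong it and Angel tries to shorten it. We determine how its length, and the size of each counter, grow with the initial counter value $n$. We make no assumption on the graph or on the number of counters. We show that there are computable rationals $1=\lambda_1\ge\lambda_2\ge\cdots$ such that, under optimal play, the probability of exceeding any threshold between $\omega(n^{k-1})$ and $o(n^k)$ tends to $\lambda_k$. For superpolynomial thresholds in $2^{o(n)}$ it tends to $\lim_k\lambda_k$, which is also a computable rational. Angel attains these limits with finite-memory strategies that never read the counters. Comparing $\lambda_k$ with a given rational is PSPACE-complete, and the existence of a polynomial upper asymptotic estimate is decidable. This settles the two extensions, to general VASS MDPs and to games, that Ajdarów proposed after analyzing strongly connected VASS MDPs.

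## 1 Introduction

A vector addition system with states (VASS) is a finite graph whose edges add integer vectors to a tuple of counters. VASS serve as abstractions of programs with unbounded integer variables [13]. The running time of such a program is bounded by the number of steps that its abstraction can take before a counter becomes negative. Asymptotic analysis asks how this number grows when all counters start at $n$.

Without probabilities, the question is well understood. Linear and polynomial termination are decidable in polynomial time [7, 12]. A strongly connected VASS has complexity $\Theta(n^k)$ for an efficiently computable integer $k$, or $2^{\Omega(n)}$ [15]. The theory extends to VASS games, in which a controller (Angel) plays against an environment (Demon) [3, 11]. In particular, Ajdarów and Kučera [3] show that polynomial degrees in VASS games are integers and that deciding them is PSPACE-complete.

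Less is known for probabilistic programs, which are modelled by Markov decision processes over VASS (VASS MDPs). Linear and quadratic growth are separated in [4, 6] when the maximal end components form an acyclic graph. The paper [4] also introduces *asymptotic estimates*, which are bounds that hold with probability tending to one, and classifies the case of one counter.

The closest works to ours are two papers of Ajdarów. The first [1] shows that a *strongly connected* VASS MDP has either a tight estimate $n^k$ or a lower estimate $2^{\sqrt n}$. It conjectures an extension to general VASS MDPs and proposes a further one to games with angelic, demonic and probabilistic states. The second [2] decides whether a general VASS MDP has the lower estimate $2^{\sqrt n}$. It also shows that a VASS MDP without this lower estimate may still have no polynomial upper estimate. Neither paper determines degrees in general VASS MDPs or treats games.

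**Our Contribution:** Our main result (Section 3) classifies polynomial termination and counter complexity for *all* stochastic VASS games. In this generality the degree of growth is random. We show that the optimal probability of attaining degree at least $k$ has a rational limit $\lambda_k$. Only integer degrees occur, the bounds are tight up to constant factors, and the remaining probability is carried by growth $2^{\Omega(n)}$.

The method used for non-probabilistic games does not suffice for this. It rests on the optimality of *locking* strategies, which repeat in every state the choice made on the first visit [3]. With probabilities these strategies are no longer optimal (Example 3). We replace them by strategies that remember a degree for each counter and reconsider all choices whenever one of these degrees increases.

Our second result (Section 4) concerns the decision problems. Comparing $\lambda_k$ with a rational is PSPACE-complete, already for VASS MDPs. For linear and for polynomial termination the problem is NP-complete. The best polynomial upper and lower estimates are computable, and their existence is decidable.

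The proofs need the analysis of a single end component in a stronger form than [1] provides, so we prove it from scratch in the appendices.

## 2 Preliminaries

Let $\mathbb N=\{1,2,\dots\}$ and $\mathbb N_\infty=\mathbb N\cup\{\infty\}$. Vectors are compared componentwise, and $\vec n=(n,\dots,n)$. We use the convention
$$n^\infty:=2^n,$$
and for $a\in\mathbb N_\infty^d$ we write $n^a$ for the vector $(n^{a(1)},\dots,n^{a(d)})$.

### 2.1 Stochastic VASS Games

A *stochastic VASS game* with counters $1,\dots,d$ is a tuple $\mathcal G=(Q,(Q_D,Q_A,Q_P),T,P)$, where

- the finite set $Q$ is partitioned into *demonic*, *angelic* and *probabilistic* states;
- $T$ is a finite multiset of transitions $(p,u,q)\in Q\times\mathbb Z^d\times Q$, with at least one leaving each state;
- $P$ gives, for each probabilistic state, a positive rational distribution on its outgoing transitions.

Numbers are written in binary. A *VASS MDP* is a game with $Q_A=\emptyset$.

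A *configuration* $pv$ consists of a state and a vector $v\in\mathbb Z^d$. It is *terminal* if $v\not\ge\vec0$. The transition $(p,u,q)$ leads from $pv$ to $q(v+u)$. Strategies may use randomization and the whole history. For a set $X$ of computations, its *value* is
$$\mathrm{Val}_{pv}[X]=\sup_\sigma\inf_\tau\ \mathbb P^{\sigma,\tau}_{pv}[X],$$
where $\sigma$ ranges over Demon's strategies and $\tau$ over Angel's.

A strategy is *counterless* if it depends only on the states and transitions seen so far. It is *cMD* (counterless, memoryless and deterministic) if it fixes one transition in each state. Applying a cMD strategy $\pi$ of Angel, and declaring her states probabilistic, gives a VASS MDP $\mathcal G_\pi$.

An *action* of a VASS MDP is either one transition leaving a demonic state, or the set of all transitions leaving a probabilistic state. An *end component* (EC) is a nonempty set of actions whose transitions form a strongly connected graph. The maximal end components (MECs) have pairwise disjoint sets of states.

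We use two standard facts. To *reach* a set always means to reach it before termination.

**(F1)** Let $U$ be a set of nonterminal configurations. The value of reaching $U$ is the limit of the values of reaching $U$ within $H$ steps. At a nonterminal configuration outside $U$, it is the maximum, minimum or average of the values of the successors, according to the type of the state [10]. If $U$ is upward closed, induction on $H$ shows that the value is nondecreasing in the counters.

**(F2)** In a finite MDP, the expected number of steps that use transitions outside all MECs is bounded by a constant independent of the strategy. This holds because collapsing the MECs leaves an MDP without end components [5].

### 2.2 Complexity of Computations and Asymptotic Estimates

For a computation $p_0v_0,p_1v_1,\dots$, the *termination complexity* $\mathcal L$ is the index of the first terminal configuration, or $\infty$ if there is none. The *$c$-counter complexity* is $\mathcal C[c]=\sup_{i<\mathcal L}v_i(c)$.

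Fix an initial state $p$ and $\mathcal F\in\{\mathcal L,\mathcal C[c]\}$. The following notions extend those of [1, 4] to games.

- A function $f$ is a *lower asymptotic estimate* if $\mathrm{Val}_{p\vec n}[\mathcal F\ge f(n^{1-\varepsilon})]\to1$ for all $\varepsilon\in(0,1)$.
- It is an *upper asymptotic estimate* if $\mathrm{Val}_{p\vec n}[\mathcal F\ge f(n^{1+\varepsilon})]\to0$ for all $\varepsilon>0$. It is *tight* if it is both a lower and an upper estimate.
- For $0<\theta<1$, the *fixed probability bound* $f_\theta(n)$ is the least $m\in\mathbb N_\infty$ with $\mathrm{Val}_{p\vec n}[\mathcal F>m]\le1-\theta$.

The worst case over all initial states, which is used in [1, 2], is obtained by adding a demonic initial state with a transition to every state.

## 3 General Stochastic VASS Games

This section proves our main theorem.

**Theorem 1.** *Let $\mathcal G$ be a stochastic VASS game, $p$ a state, and $\mathcal F\in\{\mathcal L,\mathcal C[c]\}$. There are rationals $1=\lambda_1\ge\lambda_2\ge\cdots$, with a rational limit $\lambda_\infty$, that have the following property. For all $k\in\mathbb N$ and $\varepsilon>0$ there is $C$ such that, for all sufficiently large $n$,*
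$$\mathrm{Val}_{p\vec n}[\mathcal F\ge n^k/C]\ge\lambda_k-\varepsilon,\qquad \mathrm{Val}_{p\vec n}[\mathcal F\ge Cn^k]\le\lambda_{k+1}+\varepsilon,$$
$$\mathrm{Val}_{p\vec n}[\mathcal F\ge 2^{n/C}]\ge\lambda_\infty-\varepsilon,\qquad \mathrm{Val}_{p\vec n}[\mathcal F\ge n^C]\le\lambda_\infty+\varepsilon.$$
*Angel can enforce each of the upper bounds with a deterministic counterless finite-memory strategy that depends on neither $n$ nor $\varepsilon$. These strategies and the numbers $\lambda_k$, for $k\in\mathbb N_\infty$, are computable.*

The next statement follows directly.

**Corollary 2.** *Let $k\in\mathbb N$.*

- *If $\lambda_{k+1}<1-\theta<\lambda_k$, then $f_\theta\in\Theta(n^k)$. If $1-\theta<\lambda_\infty$, then $f_\theta(n)\ge2^{\Omega(n)}$.*
- *The function $n^k$ is a lower estimate iff $\lambda_k=1$, and an upper estimate iff $\lambda_{k+1}=0$.*
- *If every polynomial is a lower estimate, then so is $2^n$.*

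It suffices to prove Theorem 1 for counter complexity. A fresh counter $sc$ incremented by every transition satisfies $\mathcal L=\mathcal C[sc]-n+1$, and $\mathcal L\ge\Omega(n)$ always holds.

Section 3.1 explains the approach. Section 3.2 describes the effect of one end component on the counters. Section 3.3 proves the theorem.

### 3.1 Informal Description

We describe the counters by a vector $a$ of degrees, meaning that counter $c$ has size about $n^{a(c)}$. Inside an end component $E$, Demon can raise $a$ to a certain vector $\mathrm{cl}_E(a)$ at arbitrarily small risk, and he cannot raise it further. Degree vectors are used in the same way for non-probabilistic VASS in [3].

With probabilities, Demon may have to take a risk in order to enter $E$. Angel can then change her choices, make his gain useless, and force him to take another risk.

To see this, we use two gadgets modelled on the multiplication gadget of [3]. Each has two demonic states with one loop on each. Every move between the two states decrements a counter $\gamma$. Let $X$ be a set of counters.

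- In $\mathrm{Pump}(X)$, the loops move one unit from a counter $\alpha$ to a counter $\beta$ and back. Both loops increment all counters in $X$. Demon may leave the gadget at any time. He can raise the counters in $X$ to $\Theta(n^2)$.
- In $\mathrm{Run}(X)$, one loop decrements all counters in $X$ and increments a counter $\delta$, and the other does the opposite. There is no exit. If $\gamma$ is still of order $n$, then Demon can survive for $\Theta(n(n+m))$ steps, where $m$ is the least value of a counter in $X$.

**Example 3.** In the initial state $s$, Angel chooses a counter $c\in\{c_1,c_2\}$. Demon then either enters $\mathrm{Run}(\{c\})$ or tosses a fair coin. Heads leads through $\mathrm{Pump}(\{c\})$ back to $s$. Tails leads to a loop that decrements $\gamma$ forever.

If Angel always repeats her first choice, Demon achieves cubic time with probability $1/2$. If she chooses $c_1$ first and $c_2$ afterwards, he needs two heads and succeeds only with probability $1/4$. So no locking strategy is optimal.

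We show that Angel needs one cMD strategy for each degree vector. Let $W(q,a)$ be the limit value of the game from state $q$ with degrees $a$. The central claim (Lemma 9) is that Angel has a cMD strategy under which no move and no end component increases $W$ on average.

Suppose that she has none. Then there is a region in which Demon can increase $W$, with probability close to one, against each cMD strategy (Lemma 8). By dividing his counters among these strategies, he can do so against every strategy (Lemma 7). This contradicts the definition of $W$.

### 3.2 Constraint Systems for an End Component

Fix an EC $E$ with state set $S$, and a vector $a\in\mathbb N_\infty^d$. In rounds $k=1,2,\dots$ we assign the *degree* $k$ to some counters and some actions of $E$. Whatever is never assigned a degree has degree $\infty$.

Let $E_j$ be the set of actions of degree at least $j$. A *$j$-class* is a connected component of the undirected graph on $S$ formed by the transitions of $E_j$. For $j\le1$, including $j=-\infty$, the only $j$-class is $S$.

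We consider *affine functions* $\phi(qv)=z(q)+y_q\cdot v$, where $z(q)\in\mathbb R$ and $y_q\in\mathbb R^d$. For a transition $t=(p,u,q)$ put
$$\phi[t]=z(q)-z(p)+y_p\cdot u .$$
For an action $e$, let $\phi[e]$ be the expectation of $\phi[t]$ over the transitions of $e$. We call $\phi$ *$j$-local* if, for each counter $c$, the coefficient $y_q(c)$ is constant on every $(j-\deg c)$-class.

Round $k$ consists of two steps.

**(I)** For every $r\le k/2$ that is the degree of a counter, let $\Phi_{k,r}$ be the space of $(k+1-r)$-local functions such that

- $y_q(c)=0$ whenever $\deg c>r$;
- $\phi[e]=0$ for all $e\in E_{k+1-r}$.

An action of $E_k$ gets degree $k$ if one of its transitions has $\phi[t]\ne0$ for some such $r$ and some $\phi\in\Phi_{k,r}$. Let $E'_k$ consist of the other actions of $E_k$.

**(II)** Let $\Psi_k$ be the cone of $(k+1)$-local functions such that

- $y_q\ge\vec0$ for all $q$, and $y_q(c)=0$ whenever $a(c)>k$;
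- $\phi[e]\le0$ for all $e\in E'_k$.

An action $e\in E'_k$ gets degree $k$ if $\phi[e]<0$ for some $\phi\in\Psi_k$. A counter $c$ that has no degree yet gets degree $k$ if $y_q(c)>0$ for some $\phi\in\Psi_k$.

For a counter that has no degree yet, locality just means that its coefficient is constant. Hence the rounds are well defined. We put $\mathrm{cl}_E(a)(c)=\deg c$.

System (II) is the ranking-function system of [4, 15]. System (I) reformulates the criterion of [1] for fluctuations with mean zero.

**Lemma 4.** *We have $\mathrm{cl}_E(a)\ge a$, and $\min(\mathrm{cl}_E(a),\vec k)$ depends only on $\min(a,\vec k)$. The vector $\mathrm{cl}_E(a)$ is computable in polynomial time. For finite $a$, the condition $\min(\mathrm{cl}_E(a),\vec k)=a$ is effectively definable in Presburger arithmetic in the variables $a$ and $k$.*

*Proof.* A counter $c$ cannot get a degree before round $a(c)$. The first $k-1$ rounds use $a$ only through tests $a(c)\le j$ with $j<k$. This proves the first sentence.

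Given the degrees assigned so far, round $k$ depends on $k$ only through tests $s\le k$, where $s$ is one of
$$a(c),\qquad 2r,\qquad \deg e+r,\qquad \deg e+\deg c,\qquad \deg e+r+\deg c.$$
Suppose that round $k-1$ assigned nothing and that no such $s$ equals $k$. Then round $k$ repeats round $k-1$ and assigns nothing.

It therefore suffices to execute the rounds whose index is a sum of at most three numbers chosen among $1$, the finite $a(c)$, and the assigned degrees. There are polynomially many such rounds, and each is solved by linear programming. Each new degree is at most three times the largest earlier number, so all numbers have polynomial length.

The number of executed rounds is bounded independently of $a$, and degrees are only added and compared. This gives the Presburger formula. ∎

The next two lemmas show that $\mathrm{cl}_E(a)$ is exactly what Demon can achieve in $E$.

**Lemma 5.** *For all $C_0,\varepsilon>0$ there is $C$ with the following property. Let $n\ge1$ and $p\in S$, and let $v\ge\vec0$ satisfy $v(c)\le C_0n^{a(c)}$ whenever $a(c)<\infty$. Under every strategy from $pv$, with probability at least $1-\varepsilon$, every counter $c$ of finite degree stays at most $Cn^{\deg c}$ until the computation terminates or uses an action outside $E$.*

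The proof is in Appendix B. It applies martingale estimates to $\phi^2$ for $\phi\in\Phi_{k,r}$, and to $\phi$ for $\phi\in\Psi_k$.

**Lemma 6.** *For every $\varepsilon>0$ there is $C\in\mathbb N$ such that the following holds for all sufficiently large $n$ and all $p,q\in S$. Starting in $p\,(Cn)^a$ and using only $E$, Demon can reach a configuration $qv$ with $v\ge n^{\mathrm{cl}_E(a)}$ with probability at least $1-\varepsilon$.*

The proof is in Appendix C. It does not construct a strategy. We smooth the value function and use the systems dual to (I) and (II) to show that it barely depends on the counters that can be pumped.

### 3.3 Formal Description

We begin with two lemmas on arbitrary games. The first is a probabilistic version of the interleaving argument for energy games in [8].

**Lemma 7.** *Let $\mathcal H$ be a game in which Angel has $\kappa$ cMD strategies. Let $U$ be an upward closed set of nonterminal configurations, and let $v\ge\vec0$. Suppose that in every $\mathcal H_\pi$, and for every state $p$, the value of reaching $U$ from $pv$ is at least $\rho\ge0$. Then in $\mathcal H$ the value of reaching $U$ from $p(\kappa v)$ is at least $\rho^\kappa$, for every $p$.*

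*Proof.* We use induction on $\kappa$. The case $\kappa=1$ is trivial. Otherwise some angelic state $s$ has at least two transitions. Split them into two nonempty sets. This gives games $\mathcal H_1,\mathcal H_2$ with $\kappa_1+\kappa_2=\kappa$. Write $V,V_1,V_2$ for the values of reaching $U$ in $\mathcal H,\mathcal H_1,\mathcal H_2$. It suffices to show
$$V(p(v_1+v_2))\ge V_1(pv_1)\,V_2(sv_2).$$

Fix a horizon $H$. Demon maintains two virtual computations, one in $\mathcal H_1$ from $pv_1$ and one in $\mathcal H_2$ from $sv_2$. One of them is active and is in the real state, while the other waits in $s$. Initially the first is active. Whenever the real state is $s$, the transition chosen by Angel determines which one becomes active. Demon moves optimally for the $H$-step game in the active computation. The real counter vector is always the sum of the two virtual ones.

Let $M_i$ be the value of the $i$-th virtual computation with its remaining number of steps. A step changes only one $M_i$ and does not decrease it in conditional expectation. Hence $M_1M_2$ is a submartingale.

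Stop when $M_1M_2=0$ or the real configuration is in $U$. Before that, both virtual configurations are nonterminal. The one being advanced is outside $U$, because $U$ is upward closed, so it has steps left. We therefore stop within $2H$ steps. At that time $M_1M_2$ is at most the indicator of having reached $U$. So $U$ is reached with probability at least the initial value of $M_1M_2$. Now let $H\to\infty$ and use (F1). ∎

A set $X$ of states is a *trap* if no transition of an angelic or probabilistic state leaves it, and every demonic state in $X$ has a transition into $X$.

**Lemma 8.** *Let $\mathcal H$ be a game in which some sets of actions are marked. Suppose that $\mathcal H_\pi$ has a marked EC for every cMD strategy $\pi$. Then there is a nonempty trap $X$ such that, for every $\pi$ and every $p\in X$, the set of states reachable from $p$ in $\mathcal H_\pi$ without leaving $X$ contains a marked EC of $\mathcal H_\pi$.*

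*Proof.* Let $X$ be a minimal trap that contains a marked EC of every $\mathcal H_\pi$. It exists because the set of all states is such a trap. Suppose that the claim fails for $\pi$ and $p$, and let $Z$ be the corresponding reachable set.

Enlarge $Z$ to a set $Z^*$ by adding states of $X$ one at a time, for as long as possible. We add an angelic or probabilistic state if one of its transitions leads into the current set. We add a demonic state if all its transitions into $X$ lead into the current set.

Then $X\setminus Z^*$ is a smaller trap. By minimality, it contains no marked EC of $\mathcal H_{\pi'}$ for some $\pi'$. Let $\pi''$ agree with $\pi$ on $Z$ and with $\pi'$ outside $Z^*$. On $Z^*\setminus Z$, let it choose the transition that caused the state to be added.

Take a marked EC of $\mathcal H_{\pi''}$ inside $X$. It meets $Z^*$, by the choice of $\pi'$. Each of its states in $Z^*\setminus Z$ has a successor in the EC that was in the set earlier, so the EC meets $Z$. It then lies inside $Z$ and is an EC of $\mathcal H_\pi$, a contradiction. ∎

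**Limit values.** Fix the game $\mathcal G$, a counter $c_*$, and a target degree $k\in\mathbb N_\infty$ with $k\ge2$. We define a finite set $\Lambda$ of degree vectors and maps $\Gamma_E:\Lambda\to\Lambda$.

- For finite $k$, let $\Lambda=\{1,\dots,k\}^d$ and $\Gamma_E(a)=\min(\mathrm{cl}_E(a),\vec k)$.
- For $k=\infty$, let $\Lambda=\{1,\infty\}^d$, and obtain $\Gamma_E(a)$ from $\mathrm{cl}_E(a)$ by replacing the finite entries with $1$.

In both cases $a\le\Gamma_E(a)\le\mathrm{cl}_E(a)$. For $a\in\Lambda$ define
$$W(p,a)=\lim_{C\to\infty}\ \liminf_{n\to\infty}\ \mathrm{Val}_{p\,(Cn)^a}\big[\mathcal C[c_*]\ge n^k\big].$$
The outer limit exists by monotonicity. Clearly $W(p,a)=1$ if $a(c_*)=k$.

For a fixed vector $u$ and large $n$ we have $(2Cn)^a+u\ge(Cn)^a$. So (F1) gives the following.

**(W1)** If $p$ is demonic, angelic or probabilistic, then $W(p,a)$ is at least the maximum, minimum or average, respectively, of $W(q,a)$ over the transitions $(p,u,q)$.

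Concatenating strategies gives a second property. To obtain it, apply its hypothesis with $C'n$ in place of $n$, and let first $n$ and then $C'$ tend to infinity.

**(W2)** Let $Y\subseteq Q\times\Lambda$ be a set on which $W\ge\theta'$. Suppose that, for some $C$ and all large $n$, the value of reaching $\{qv: v\ge n^b\text{ for some }(q,b)\in Y\}$ from $p\,(Cn)^a$ is at least $\rho$. Then $W(p,a)\ge\rho\theta'$.

**Lemma 9.** *For every $a\in\Lambda$, Angel has a cMD strategy $\pi_a$ such that*

1. *$\pi_a$ chooses only transitions $(p,u,q)$ with $W(q,a)\le W(p,a)$;*
2. *$W(q,\Gamma_E(a))\le W(q,a)$ for every EC $E$ of $\mathcal G_{\pi_a}$ and every state $q$ of $E$.*

*Proof.* Call an angelic transition *admissible* if it satisfies the inequality in item 1. By (W1), every angelic state has one. Delete the inadmissible transitions, and mark the ECs that violate item 2. If the lemma fails, then Lemma 8 applies to this game and gives a trap $X$.

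Choose $p\in X$ that minimizes $W(p,a)$, and call this minimum $\theta$. Let
$$Y=\{(q,b)\in Q\times\Lambda: W(q,b)>\theta\}.$$
Every marked EC $E$ inside $X$ has a state $q$ with $(q,\Gamma_E(a))\in Y$. Every inadmissible transition from $X$ leads to a state $q$ with $(q,a)\in Y$. The set $Y$ is finite and nonempty, so $\theta'=\min_Y W$ is larger than $\theta$.

Form a game $\mathcal H$ on $X\cup\{\top\}$ from $\mathcal G$. Delete the demonic transitions that leave $X$, and redirect the inadmissible transitions to the new state $\top$, which has a loop with update $\vec0$. Let $U_n$ consist of the nonterminal configurations in $\top$ and of the configurations $qv$ with $v\ge n^b$ for some $(q,b)\in Y$.

Let $\pi$ be a cMD strategy in $\mathcal H$. If $\top$ is not reachable from some state in $\mathcal H_\pi$, then $\pi$ is admissible on the part reachable from that state. By the choice of $X$, this part contains a marked EC. So from every state, either $\top$ or a marked EC is reachable.

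Fix a small $\varepsilon>0$. By moving uniformly at random, Demon reaches $\top$ or a marked EC within a constant number of steps with probability at least $1-\varepsilon$. In a marked EC he continues as in Lemma 6. Hence there is $C$ such that, for large $n$, the value of reaching $U_n$ with initial counters $(Cn)^a$ is at least $1-2\varepsilon$. This holds from every state of every $\mathcal H_\pi$.

By Lemma 7, the value of reaching $U_n$ in $\mathcal H$ from $p$ with counters $\kappa(Cn)^a$ is at least $(1-2\varepsilon)^\kappa$. Demon can play in the same way in $\mathcal G$ while keeping an additional vector $n^a$ in reserve. If Angel takes an inadmissible transition, the counters are then at least $n^a$. Since $\kappa(Cn)^a+n^a\le((\kappa+1)Cn)^a$, property (W2) gives
$$\theta=W(p,a)\ge(1-2\varepsilon)^\kappa\,\theta'.$$
For small $\varepsilon$ this contradicts $\theta'>\theta$. ∎

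**Angel's strategies.** Let $\pi=(\pi_a)_{a\in\Lambda}$ be any family of cMD strategies. A pair $(q,a)$ is *unstable* if $q$ lies in a MEC $E$ of $\mathcal G_{\pi_a}$ with $\Gamma_E(a)\ne a$. Otherwise it is *stable*.

A strategy of Angel is *cautious* if it keeps a memory $a\in\Lambda$ such that

- the memory never decreases;
- every step, whoever makes it, starts in a state $q$ for which $(q,a)$ is stable;
- Angel moves according to $\pi_a$.

The *layered strategy* of $\pi$ is the cautious strategy that, before each step, replaces $a$ by $\Gamma_E(a)$ for as long as the current pair is unstable. Here $E$ is the MEC of $\mathcal G_{\pi_a}$ that contains the current state. This strategy is deterministic and counterless, and it has finite memory.

**Lemma 10.** *Let Angel play a cautious strategy from $p\,(C_0n)^{a_0}$, with initial memory at least $a_0$. For every $\varepsilon>0$ there is $C$ such that the following holds with probability at least $1-\varepsilon$, for all $n\ge2$ and all strategies of Demon. Until termination, every counter $c$ whose current memory entry satisfies $a(c)<k$ is at most $Cn^{a(c)}$ if $k$ is finite, and at most $n^C$ if $k=\infty$.*

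*Proof.* Call a step *inner* if it uses a transition of a MEC of $\mathcal G_{\pi_a}$, where $a$ is the current memory. Divide the computation into *phases*. A phase is either a single step that is not inner, or a maximal sequence of inner steps with the same memory.

The memory changes fewer than $|\Lambda|$ times. By (F2), the expected number of phases is therefore bounded by a constant. Choose $N$ such that there are more than $N$ phases with probability at most $\varepsilon/2$. We propagate the bounds through the first $N$ phases, allowing a failure probability $\varepsilon/(2N)$ in each.

A single step changes the counters by a constant, and an increase of the memory only weakens the bounds. A sequence of inner steps stays in one MEC $E$, and $\Gamma_E(a)=a$ by stability.

If $k$ is finite, obtain $a'$ from $a$ by replacing the entries $k$ with $\infty$. By Lemma 4, we have $\mathrm{cl}_E(a')(c)=a(c)$ whenever $a(c)<k$. Lemma 5 for $a'$ then preserves the bounds, with a larger constant.

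If $k=\infty$, every counter with $a(c)=1$ has a finite degree in $\mathrm{cl}_E(a)$. Suppose that these counters start the phase below $m$. By Lemma 5 they stay below $C'm^h$, for constants $C'$ and $h$. After $N$ phases the bound is still polynomial in $n$. ∎

**Proof of Theorem 1.** Fix the layered strategy of a family $\pi$ and forget the counters. What remains is a finite MDP on $Q\times\Lambda$. Let $r_\pi(p,a)$ be the maximal probability in this MDP of reaching a memory whose entry for $c_*$ is $k$. This number is rational, and it is computable by Lemma 4.

If such a memory is never reached, Lemma 10 bounds $\mathcal C[c_*]$ by $Cn^{k-1}$ or by $n^C$, up to an error probability $\varepsilon$. Hence $W\le r_\pi$ for every family $\pi$.

Now take the family from Lemma 9. By that lemma and (W1), the function $W$ is a supermartingale in the finite MDP under every strategy of Demon. It is nonnegative, and it equals $1$ when $a(c_*)=k$. Hence $r_\pi\le W$. We conclude that
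$$W(p,a)=\min_\pi r_\pi(p,a),\tag{1}$$
and that one family attains the minimum for all $p$ and $a$.

Put $\lambda_1=1$, and for $k\ge2$ put $\lambda_k=W(p,\vec1)$, computed for the target degree $k$. The lower bounds of the theorem follow from the definition of $W$, applied with $\lfloor n/C\rfloor$ in place of $n$. The upper bounds follow from Lemma 10 for the optimal layered strategies with target degrees $k+1$ and $\infty$.

The definition of $W$ also gives $\lambda_k\ge\lambda_{k+1}\ge\lambda_\infty$. The last inequality of the theorem shows that $\lambda_k\le\lambda_\infty+\varepsilon$ for large $k$. Hence $\lambda_k\to\lambda_\infty$. ∎

## 4 Decision Problems

**Theorem 11.**

1. *Given $\mathcal G$, $p$, $\mathcal F$, a rational $\theta$, and $k\in\mathbb N_\infty$ (in unary if finite), deciding whether $\lambda_k\ge\theta$ is PSPACE-complete. It is PSPACE-hard already for VASS MDPs with $\mathcal F=\mathcal L$, $k=3$ and $\theta=1$.*
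2. *For $\mathcal F=\mathcal L$ and $k\in\{2,\infty\}$, Angel attains $\lambda_k$ with a cMD strategy. Deciding whether $\lambda_k\le\theta$ is then NP-complete, and it is in polynomial time for VASS MDPs.*
3. *It is decidable whether $\mathcal F$ has a polynomial upper estimate, and whether $2^n$ is a lower estimate. The least degree of an upper estimate and the greatest degree of a lower estimate are computable whenever they exist.*

*Proof.* **Item 1.** Let $a(c_*)<k$. Changing $\pi_a$ in an optimal family does not affect larger memories. Finite MDPs with terminal rewards have optimal memoryless deterministic strategies. So (1) gives
$$W(p,a)=\min_{\pi_a}\max_\sigma\sum_q h(q)\,W(q,\Gamma_{E(q)}(a)).$$
Here $\pi_a$ and $\sigma$ are cMD strategies, $h(q)$ is the probability that $(q,a)$ is the first unstable pair visited, and $E(q)$ is the MEC of $q$. Given $\pi_a$ and $\sigma$, these data are computable in polynomial time.

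The recursion has depth at most $dk$, or $d$ if $k=\infty$. We represent values as unreduced fractions. Each level multiplies their length by a polynomial factor, so they have at most exponentially many bits. Addition, multiplication and comparison need only logarithmic space. We recompute the bits of their arguments on demand, and we evaluate a minimum or maximum by storing only the best strategy found so far. Each level then uses polynomial space, and so does the whole recursion.

For hardness, take a quantified Boolean formula in conjunctive normal form, and introduce one counter for each clause. The variables receive their values in order. Demon chooses the existential ones, and a fair coin chooses the universal ones. Each chosen literal leads through $\mathrm{Pump}(X)$, where $X$ is the set of clauses that contain it. The computation ends in $\mathrm{Run}$ of all clause counters.

Demon can divide $\gamma$ equally among the gadgets. He then survives for $\Omega(n^3)$ steps if all clauses are satisfied. If some clause is not satisfied, the computation has length $O(n^2)$. So $\lambda_3=1$ iff the formula is true.

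**Item 2.** Every counter is bounded by a constant multiple of the step counter $sc$. By Lemmas 5 and 6, no entry of $\mathrm{cl}_E(\vec1)$ exceeds the entry for $sc$. So the first change of memory already sets $a(sc)=k$, and only $\pi_{\vec1}$ matters. Once this strategy is guessed, $r_\pi(p,\vec1)$ is computable in polynomial time by Lemma 4.

For hardness we use the reduction from satisfiability in [8]. There is a counter for each literal. Repeatedly, Demon chooses a clause and Angel chooses a literal in it. This increments the counter of the literal and decrements the counter of its negation.

If the formula is satisfiable, Angel chooses true literals and the computation ends in $O(n)$ steps. Then $\lambda_2=\lambda_\infty=0$. Otherwise every cMD strategy chooses two complementary literals, between which Demon can alternate forever. Then $\lambda_2=\lambda_\infty=1$.

**Item 3.** Every $\lambda_k$ is computable and $\lambda_k\to\lambda_\infty$. By Corollary 2, it only remains to decide whether $\lambda_k=0$ for some finite $k$.

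A *certificate* consists of a finite $k$, a set $R\subseteq Q\times\{1,\dots,k\}^d$ that contains a pair with state $p$, and a cMD strategy $\pi_a$ for each vector $a$ occurring in $R$. For every $(q,a)\in R$ we require that

- $(q,a)$ is stable and $a(c_*)<k$;
- every successor $q'$ of $q$ in $\mathcal G_{\pi_a}$ has a *witness* $(q',b)\in R$ with $b\ge a$.

If $\lambda_k=0$, the stable pairs reachable under an optimal layered strategy form a certificate. Conversely, moving from witness to witness is a cautious strategy, so a certificate implies $\lambda_k=0$ by Lemma 10.

Certificates can be made small. For each state keep only the maximal vectors, fix one witness for each pair and successor state, and keep only the pairs reachable from one initial pair. Along a path the vectors never decrease, while distinct vectors for the same state are incomparable. So a path that repeats no pair repeats no state, and at most $|Q|^{|Q|}$ pairs remain.

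By Lemma 4, the existence of a certificate of this size, for some $k$, is expressed by a sentence of Presburger arithmetic. It is therefore decidable. ∎

## 5 Conclusions

Polynomial complexity in a stochastic VASS game is described by a computable sequence of rational probabilities, one for each integer degree. Whatever probability remains is carried by at least exponential growth. An asymptotically optimal controller never has to read the counters, although it must sometimes revise its choices.

Two questions are not addressed here. Corollary 2 does not determine $f_\theta$ when $1-\theta$ equals one of the numbers $\lambda_k$, for $k\in\mathbb N_\infty$. We also do not distinguish growth rates above the exponential one, as [11] does for non-probabilistic games.

## A Technical Lemmas

Throughout the appendices we fix $E$, $S$, $a$ and the degrees from Section 3.2.

An action $e$ has a source $p_e$, a random update $u_e$ and a random target $q_e$. Put $\iota_e=\mathbf 1_{p_e}-\mathbb E\mathbf 1_{q_e}\in\mathbb R^S$. A *flow* is a vector $f\in\mathbb R^E$, with entries of any sign, such that $\sum_ef(e)\iota_e=0$. Nonnegative flows correspond to the multi-components of [1]. For $B\subseteq S$ put
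$$\Delta_B(f)=\sum_{e:\,p_e\in B}f(e)\,\mathbb Eu_e,\qquad\Delta(f)=\Delta_S(f).$$
In this notation,
$$\phi[e]=y_{p_e}\cdot\mathbb Eu_e-\langle z,\iota_e\rangle.\tag{2}$$

The *actions of* a $j$-class $K$ are the actions of $E_j$ with source in $K$. A *flow on $K$* is a flow supported on these actions. For $i\le j$, every $i$-class is a union of $j$-classes. The restriction of a flow supported on $E_j$ to a union of $j$-classes is again a flow.

**Lemma 12.** *For every integer $k\ge0$ there is a flow $f_k\ge0$ with support $E_{k+1}$ such that, for every counter $c$ with $a(c)\le k$,*

- *$\Delta_B(f_k)(c)\ge0$ for all $(k+1-\deg c)$-classes $B$;*
- *$\Delta(f_k)(c)>0$ if $\deg c>k$.*

*Proof.* For $k=0$, take the stationary frequencies of the actions when Demon chooses uniformly at random in $E$.

For $k\ge1$ we use strict complementarity [14]. For real matrices $A$ and $A'$, the two systems
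$$y\ge0,\ \ Ay+A'z\le0\qquad\text{and}\qquad f\ge0,\ \ A^{\top}f\ge0,\ \ A'^{\top}f=0$$
have solutions for which all entries of $f-(Ay+A'z)$ and of $y+A^\top f$ are positive. Moreover, every pair of solutions satisfies $f^\top(Ay+A'z)=0$.

Apply this to $\Psi_k$. There is one row for each $e\in E_k'$. There is one variable $y_{c,B}$ for each counter $c$ with $a(c)\le k$ and each $(k+1-\deg c)$-class $B$. By (2), the second system says that $f$ is a nonnegative flow on $E'_k$ with all $\Delta_B(f)(c)\ge0$. The claims about the support and the strict inequality now follow from step (II). ∎

A nonnegative flow induces a circulation on the transitions. So Lemma 12 shows that every $j$-class $K$ is strongly connected by its actions. This includes $j=\infty$, because $E_\infty=E_j$ for large $j$.

By the maximum principle, a function on $K$ that is orthogonal to $\iota_e$ for all actions $e$ of $K$ is constant. These vectors therefore span the space $\mathbb R^K_0$ of vectors with support in $K$ and sum zero.

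**Lemma 13.** *There is $g:S\to\mathbb R^d_{\ge0}$ such that the* normalized updates *$w_t=u+g(p)-g(q)$ of the transitions $t=(p,u,q)$ have the following properties. Here $w_e$ denotes the random normalized update of an action $e$.*

1. *For every $j$-class $K$, the vectors $\iota_e$ of those actions of $K$ that satisfy $\mathbb Ew_e=0$ span $\mathbb R_0^K$.*
2. *If $K$ is a $(k+1)$-class, $q\in K$, and $t$ is a transition of an action of $K$, then $y_q\cdot w_t=0$ for every function in every space $\Phi_{k,r}$.*

*Proof.* Choose actions whose vectors $\iota_e$ form a basis of the span of $\{\iota_e:e\in E_\infty\}$. Extend this basis successively to the finitely many larger sets $E_j$. For a fixed $j$, the spaces $\mathbb R_0^K$ have disjoint supports. So the chosen actions of each class $K$ span $\mathbb R^K_0$.

We have $\mathbb Ew_e=\mathbb Eu_e+\langle g,\iota_e\rangle$. By linear independence, some $g$ makes this zero for all chosen actions. Adding a constant vector makes $g$ nonnegative. This proves item 1.

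In item 2, the vector $y=y_q$ is constant on $K$. By step (I), we have $\phi[t]=0$ for all transitions of $K$. Put $z'(p)=z(p)+y\cdot g(p)$. Then $y\cdot w_t=z'(p)-z'(p')$ for every transition $t$ of $K$ from $p$ to $p'$. Averaging over a chosen action gives $\langle z',\iota_e\rangle=0$. By item 1, $z'$ is constant on $K$, and so $y\cdot w_t=0$. ∎

For every flow we have $\Delta(f)=\sum_ef(e)\mathbb Ew_e$.

**Lemma 14.** *Let $r\le k/2$ be the degree of a counter, and put $j=k+1-r$. Let $q\in S$ and $w\in\mathbb R^d$ satisfy $y_q\cdot w=0$ for all $\phi\in\Phi_{k,r}$. Then there is a flow $f$, supported on actions of $E_j$ inside the $(j-r)$-class $B_0$ of $q$, such that:*

1. *if $\deg c\le r$ and $B$ is a $(j-\deg c)$-class, then $\Delta_B(f)(c)$ equals $w(c)$ when $q\in B$, and $0$ otherwise;*
2. *$y_q\cdot\Delta(f)=0$ for all $\phi\in\Phi_{k,r'}$ with $r'>r$.*

*Proof.* Consider the space of $j$-local functions that involve only counters of degree at most $r$. On this space, the linear form $\phi\mapsto y_q\cdot w$ vanishes whenever all the forms $\phi\mapsto\phi[e]$, for $e\in E_j$, vanish. Hence it is a linear combination $\sum_ef(e)\phi[e]$ of them.

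Comparing the coefficients of $z$ in (2) shows that $f$ is a flow. Comparing the coefficients of $y$ gives item 1. The set $B_0$ is a union of $(j-\deg c)$-classes whenever $\deg c\le r$, so we may restrict $f$ to $B_0$.

For item 2, let $\phi\in\Phi_{k,r'}$. Since $E_j\subseteq E_{k+1-r'}$, we have
$$0=\sum_ef(e)\phi[e]=\sum_c\ \sum_ef(e)\,y_{p_e}(c)\,\mathbb Eu_e(c).$$
It suffices to show that the inner sum equals $y_q(c)\Delta(f)(c)$ for each $c$.

- If $\deg c\le r$, the coefficient of $c$ is constant on $(j-\deg c)$-classes, and item 1 applies.
- If $r<\deg c\le r'$, the coefficient is constant on $B_0$, because $k+1-r'-\deg c<j-r$.
- If $\deg c>r'$, the coefficient is zero. ∎

## B Proof of Lemma 5

We stop the computation when it terminates or is about to use an action outside $E$. A random variable is $O_P(n^k)$ if, for every $\varepsilon>0$, there is $C$ such that it exceeds $Cn^k$ with probability at most $\varepsilon$. The constant must not depend on $n$, on the initial configuration, or on the strategy.

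We prove by induction on $k$ that the number of uses of each action of degree $k$, and the maximum of each counter of degree $k$, are $O_P(n^k)$.

By induction there is $C_1$ such that, outside an event of arbitrarily small probability, all such quantities of degree $i<k$ are at most $C_1n^i$. We also stop the computation as soon as one of these bounds is violated. In the stopped computation they hold surely, with a larger constant.

Let $\phi$ be $j$-local with $j\le k+1$. A transition $t=(p,u,q)$ taken from $pv$ changes $\phi$ by
$$\phi[t]+(y_q-y_p)\cdot(v+u).$$
Suppose that its action has degree $i$. If $y_q(c)\ne y_p(c)$, then $i<j-\deg c$, that is, $\deg c\le j-1-i$. Consequently,
$$\text{the change equals }\phi[t]\text{ if }i\ge j-1,\text{ and is }O(n^{j-1-i})\text{ if }i\le j-1.\tag{3}$$

**Step (I).** Let $e$ get degree $k$ because of $\phi\in\Phi_{k,r}$, and put $j=k+1-r$. Then $|\phi|=O(n^r)$ along the stopped computation. If $\xi$ is the change of $\phi$ in one step, the expected change of $\phi^2$ is $2\phi\,\mathbb E\xi+\mathbb E\xi^2$.

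For an action of $E_j$ we have $\mathbb E\xi=0$. So the expected change is nonnegative, and for $e$ it is at least a constant $\eta>0$.

For an action of degree $i<j$, the expected change is at least $-O(n^r\cdot n^{j-1-i})=-O(n^{k-i})$, by (3). Such an action is used $O(n^i)$ times.

Summing over the steps gives
$$\eta\,\mathbb E[\text{number of uses of }e]\le O(n^{2r})+O(n^k)=O(n^k).$$
Markov's inequality gives the claim for $e$. From now on we also stop when an action of $E_k\setminus E'_k$ has been used $C_2n^k$ times, for a large constant $C_2$.

**Step (II).** Since $\Psi_k$ is closed under addition, one function $\phi\in\Psi_k$ witnesses all assignments of this step. Until we stop, the counters are bounded below by a constant. After adding a constant to $z$, we may therefore assume that $\phi\ge0$. Initially $\phi=O(n^k)$, because $\phi$ involves only counters with $a(c)\le k$.

By (3), an action $e\in E'_k$ changes $\phi$ by $\phi[e]\le0$ on average. An action of degree $i$ outside $E'_k$ increases $\phi$ by at most $C_3n^{k-i}$. Let $B_m$ be the sum of these upper bounds over the first $m$ steps. Then $B_m\le B$ for a deterministic $B=O(n^k)$.

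Let $N_m$ be the number of those steps that use an action $e\in E'_k$ with $\phi[e]<0$, and let $\phi_m$ be the value of $\phi$ after $m$ steps. For a small constant $\eta>0$, the process
$$\phi_m+\eta N_m+B-B_m$$
is a nonnegative supermartingale with initial value $O(n^k)$. By the maximal inequality, its supremum is $O_P(n^k)$. This bounds $N_m$. It also bounds every counter that gets degree $k$, since the coefficient of that counter in $\phi$ is a positive constant. ∎

## C Proof of Lemma 6

### C.1 Barriers and Smoothing

A *barrier* is a family $V=(V_q)_{q\in S}$ of Borel functions $\mathbb R^d\to[0,1]$, nondecreasing in every coordinate, such that the *slack*
$$s_e(x)=V_{p_e}(x)-\mathbb E\,V_{q_e}(x+w_e)$$
is nonnegative for all $e\in E$ and $x\ge\vec0$. We will prove the following statement.

**Lemma 15.** *For every $\varepsilon>0$ there is $C\in\mathbb N$ such that, for all sufficiently large $\nu\in\mathbb N$, all barriers $V$ and all $p,q\in S$,*
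$$V_q(\nu^{\mathrm{cl}_E(a)})\le V_p((C\nu)^a)+\varepsilon.$$

Lemma 6 follows from this. Let $V_s(x)$ be the value in $E$ of reaching $\{qv:v\ge\nu^{\mathrm{cl}_E(a)}\}$ from the configuration $s\lfloor x+g(s)\rfloor$. By (F1), this is a barrier. The left side in Lemma 15 equals $1$, and $(C\nu)^a+g(p)\le(2C\nu)^a$ for large $\nu$.

The inequalities that define a barrier are linear and are preserved by nonnegative shifts. Barriers can therefore be smoothed by convolution, a device known from the theory of Bellman equations [9].

Fix a smooth probability density $\psi$ supported in $[1,2]$. For a vector $\ell$ of positive *scales*, put
$$\mathsf S_\ell F(x)=\int F\big(x(1)+\ell(1)t_1,\dots,x(d)+\ell(d)t_d\big)\,\psi(t_1)\cdots\psi(t_d)\,dt .$$
This operator commutes with translations and derivatives, and it maps barriers to smooth barriers.

Let $R\ge1$ bound the absolute values of the entries of all normalized updates. Write $\|F\|=\sup_{x\ge\vec0}|F(x)|$ and $\|F\|_R=\sup_{x\ge-\vec R}|F(x)|$. Moving derivatives onto $\psi$ shows that, for $\ell\ge\vec R$ and every multi-index $\alpha$,
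$$\|\partial^\alpha\mathsf S_\ell F\|_R\le C_\alpha\,\ell^{-\alpha}\,\|F\|,\qquad\text{where }\ell^{-\alpha}=\prod_c\ell(c)^{-\alpha(c)}.\tag{4}$$
For $\alpha=0$ the constant is $1$.

We write $\partial_c$ for the derivative in coordinate $c$, and $\partial_w=\sum_cw(c)\partial_c$. No constant hidden in $O(\cdot)$ below depends on the barrier or on the scales.

For a smooth barrier and a $j$-class $K$, define
$$\beta_K=\max\big\{\|\partial_w\partial_{w'}V_q\|_R,\ \|\partial_ws_e\|\big\}.$$
The maximum is over the states $q$, the actions $e$ and the normalized updates $w,w'$ of $K$. It is $0$ if $K$ has no actions.

**Lemma 16.** *For every flow $f$ on $K$ and all $p,q\in K$,*
$$\Big\|\sum_ef(e)s_e+\partial_{\Delta(f)}V_q\Big\|=O(\beta_K),\tag{5}$$
$$\|V_p-V_q\|=O\big(\beta_K+\max_{e\text{ of }K}\|s_e\|\big).\tag{6}$$

*Proof.* All estimates are for $x\ge\vec0$. Let $w$ be a normalized update and $e$ an action of $K$. The mean value theorem gives $\partial_ws_e=\langle\iota_e,\partial_wV\rangle+O(\beta_K)$. Hence $\langle\iota_e,\partial_wV\rangle=O(\beta_K)$. Since the vectors $\iota_e$ span $\mathbb R_0^K$, we get $\partial_wV_p-\partial_wV_q=O(\beta_K)$ for all $p,q\in K$.

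Taylor's formula now yields
$$s_e=\langle\iota_e,V\rangle-\mathbb E\,\partial_{w_e}V_{q_e}+O(\beta_K)=\langle\iota_e,V\rangle-\partial_{\mathbb Ew_e}V_q+O(\beta_K).$$
Summing with the weights $f(e)$ gives (5). Using the actions with $\mathbb Ew_e=0$ and Lemma 13(1) gives (6). ∎

We will repeatedly use the fact that $s_e\ge0$ and $\partial_cV_q\ge0$ for $x\ge\vec0$. If a positive combination of such functions is small, then each of them is small.

### C.2 Polynomial Growth

For $m\in\mathbb N$, put $b_m(c)=\max(a(c),\min(\deg c,m))$. Then $b_1=a$.

**Lemma 17.** *Fix $m$, let $n$ be large, and put $\ell=n^{b_m}$. Let $1\le j\le m+1$, and let $V$ be obtained from a barrier by at least $j$ applications of $\mathsf S_\ell$. Then each of the following functions $F$ satisfies $\|F\|=O(n^{-j})$:*

- *(a) $s_e$, for $e\in E_j$;*
- *(b) $V_p-V_q$, for $p,q$ in the same $j$-class;*
- *(c) $\partial_{\Delta(f)}V_q$, for a fixed flow $f$ on the $j$-class of $q$;*
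- *(d) $\partial_cV_q$, for $\deg c\ge j$.*

*Proof.* Let $0\le k\le m$. We assume the lemma for all $j\le k$ and prove it for $k+1$.

Say that $F$ has *order* $j$ if $\|\partial^\alpha F\|_R=O(n^{-j}\ell^{-\alpha})$ for every $\alpha$. Apply (4) to the last smoothing. It shows that $V_q$ and $s_e$ have order $0$, and that the functions listed for an index $j\le k$ have order $j$. The derivative $\partial_c$ raises the order by at least $\max(a(c),\min(\deg c,k))$.

**Step 1: $\beta_K=O(n^{-k-1})$ for every $(k+1)$-class $K$.**

The slacks of the actions of $K$ have order $k$, so their first derivatives have order $k+1$. It remains to bound the second derivatives of $V_q$ for a fixed $q\in K$.

Let $F_r$ be the space of vectors supported on counters of degree at least $r$. Call $w\in F_r$ *$r$-flat* if $\partial_c\partial_wV_q$ has order $k+1$ whenever $\deg c\ge r$. Call a vector *flat* if it is $r$-flat for some $r$.

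If $w$ is $r$-flat, $w'$ is $r'$-flat and $r\le r'$, then $w'\in F_r$. Hence $\partial_w\partial_{w'}V_q$ has order $k+1$. So it suffices to write each normalized update of $K$ as a sum of flat vectors. By Lemma 13(2), this follows from the case $r=1$ of the next claim.

*Claim.* Let $1\le r\le\lfloor k/2\rfloor+1$ and $w\in F_r$. If $y_q\cdot w=0$ for all $\phi\in\Phi_{k,r'}$ with $r'\ge r$, then $w$ is a sum of flat vectors.

We use downward induction on $r$. For $r=\lfloor k/2\rfloor+1$, each of the two derivatives raises the order by $r$, and $2r\ge k+1$. So $w$ itself is $r$-flat. For smaller $r$, if no counter has degree $r$, then $F_r=F_{r+1}$ and the induction hypothesis applies.

Otherwise, take $j=k+1-r$, the class $B_0$ and the flow $f$ from Lemma 14. The vector $\Delta(f)$ agrees with $w$ on all counters of degree at most $r$. Thus $\Delta(f)\in F_r$. By Lemma 14(2), the induction hypothesis applies to $w-\Delta(f)\in F_{r+1}$. We show that $\Delta(f)$ is $r$-flat.

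Choose a state $q_H$ in each $j$-class $H\subseteq B_0$. By (c), the function
$$\sum_c\sum_H\Delta_H(f)(c)\,\partial_cV_{q_H}$$
has order $j$.

Consider a counter $c$ with $\deg c<r$ and a $(j-\deg c)$-class $B$. By (b), the functions $\partial_cV_{q_H}$ with $H\subseteq B$ differ by functions of order $j$. Their coefficients sum to $\Delta_B(f)(c)$, which is $0$ by Lemma 14(1), since $w(c)=0$. So the displayed function still has order $j$ after we drop all counters of degree less than $r$.

Now apply $\partial_{c'}$, where $\deg c'\ge r$. The result has order $j+r=k+1$. By (b), $V_{q_H}-V_q$ has order $j-r$. Hence $\partial_{c'}\partial_c(V_{q_H}-V_q)$ has order $k+1$ for all remaining counters $c$, and we may replace every $q_H$ by $q$. This shows that $\partial_{c'}\partial_{\Delta(f)}V_q$ has order $k+1$, and proves the claim.

**Step 2: the four estimates.**

Let $f=f_k$ be the flow from Lemma 12. Choose a state $q_K$ in each $(k+1)$-class $K$. Summing (5) over these classes gives
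$$\sum_ef(e)s_e+\sum_c\sum_K\Delta_K(f)(c)\,\partial_cV_{q_K}=O(n^{-k-1}).$$

If $a(c)>k$, then $\partial_cV_q=O(n^{-k-1})$ already, and we drop the terms of $c$.

If $a(c)\le k$, put $i=\min(\deg c,k)$. The $(k+1-\deg c)$-classes are exactly the $(k+1-i)$-classes. By (b), $\partial_c(V_p-V_q)$ has order $k+1$ within each such class $B$. Choosing an arbitrary state $q_B$ in each of them, we obtain
$$\sum_ef(e)s_e+\sum_{c:\,a(c)\le k}\ \sum_B\Delta_B(f)(c)\,\partial_cV_{q_B}=O(n^{-k-1}).$$

By Lemma 12 all terms are nonnegative. The coefficients are positive for $e\in E_{k+1}$ and for counters with $\deg c>k$. This proves (a) and (d). Items (b) and (c) then follow from (6) and (5). ∎

We now apply Lemma 17 to $V'=\mathsf S_\ell^{m+1}V$, where $V$ is any barrier. Monotonicity gives
$$V_q(x+\ell)\le V'_q(x)\le V_q(x+2(m+1)\ell).$$
Put $n=D\nu$ for an integer $D$. Let $x(c)=\nu^{m+1}$ if $\deg c>m$, and $x(c)=0$ otherwise. Then $x+\ell\ge\nu^{b_{m+1}}$.

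By (d) for $j=m+1$ and (b) for $j=1$, we have $V'_q(x)\le V'_p(\vec0)+O(1/D)$. Therefore, for all $p,q\in S$,
$$V_q(\nu^{b_{m+1}})\le V_p\big((2(m+1)D\nu)^{b_m}\big)+O(1/D).\tag{7}$$

### C.3 Exponential Growth

Let $I$ be the set of counters of infinite degree, and let $J=\{c\in I:a(c)<\infty\}$. Fix $k\ge2$ that is larger than every finite $a(c)$ and larger than three times every finite degree. Then $b_k$ agrees with $\mathrm{cl}_E(a)$ outside $J$.

By Lemma 12, the flow $f=f_k$ has support $E_\infty$. It satisfies $\Delta_K(f)(c)\ge0$ for all $\infty$-classes $K$ and all $c\notin I$. It also satisfies $\Delta(f)(c)>0$ for $c\in J$.

Every normalized update $w$ of an $\infty$-class $K$ can be written as
$$w=\Delta(f')+w',\qquad\text{with }f'\text{ a flow on }K\text{ and }w'\text{ supported on }I.\tag{8}$$
This is trivial if all counters are in $I$. Otherwise apply Lemmas 13(2) and 14 with the largest finite counter degree $r$, and note that $E_{k+1-r}=E_{k+1-2r}=E_\infty$.

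For $n\le N\le2^{n/2}$ define the scales
$$\ell(c)=n\ \text{ for }c\notin I,\qquad\ell(c)=N\ \text{ for }c\in J,\qquad\ell(c)=2^n\ \text{ for }c\in I\setminus J.$$

**Lemma 18.** *There is a constant $M\in\mathbb N$ such that, for large $n$ and every barrier $V$, the barrier $V^N=\mathsf S_\ell(\mathsf S_{\vec M})^n\mathsf S_\ell V$ satisfies $\|\partial_cV^N_q\|=O(1/(nN))$ for all $c\in J$ and $q\in S$.*

*Proof.* Let $M\ge R$, and put $V^{(i)}=(\mathsf S_{\vec M})^i\mathsf S_\ell V$. By (4), we have $\|\partial_cV^{(0)}_q\|=O(1/\ell(c))$, and the $1$-class $S$ has $\beta_S=O(1/n)$ for $V^{(0)}$. Apply (5) to the positive flow $f_0$, and then apply (6). This gives $\|V^{(0)}_p-V^{(0)}_q\|=O(1/n)$ for all $p,q\in S$. Further smoothing does not increase these norms.

Let $X_i$ be the maximum of $\|s_e\|$ and $\|\partial_wV_q\|$ for the barrier $V^{(i)}$. The maximum is over all $\infty$-classes $K$ and over the actions $e$, states $q$ and normalized updates $w$ of $K$. By (4), the barrier $V^{(i+1)}$ has $\beta_K=O(X_i/M)$.

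Apply (5) to $V^{(i+1)}$ and the restriction of $f$ to $K$. The counters in $I$ contribute $O(1/N)$, and all other terms are nonnegative. Hence $\|s_e\|=O(X_i/M+1/N)$ for the actions of $K$. By (8) and (5), the same bound holds for $\|\partial_wV_q\|$. Thus
$$X_{i+1}\le C'(X_i/M+1/N),$$
where $C'$ does not depend on $M$. Choose $M\ge\max(R,2C')$. Then $X_n=O(2^{-n}+1/N)=O(1/N)$.

After the final smoothing, (4) gives the bound $O(1/(nN))$ for each of the following:

- $\beta_K$, for every $\infty$-class $K$;
- $\|\partial_c(V^N_p-V^N_q)\|$, for $c\in J$ and all $p,q\in S$;
- $\|\partial_cV^N_q\|$, for $c\in I\setminus J$.

Summing (5) over the $\infty$-classes, with a state $q_K$ chosen in each, therefore yields
$$\sum_ef(e)s_e+\sum_{c\notin I}\sum_K\Delta_K(f)(c)\,\partial_cV^N_{q_K}+\sum_{c\in J}\Delta(f)(c)\,\partial_cV^N_q=O\big(1/(nN)\big).$$
All terms are nonnegative, and the coefficients in the last sum are positive. ∎

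**Proof of Lemma 15.** Put $L=4+2M$. We can write $V^N_q(x)=\mathbb EV_q(x+\xi)$ for a random vector $\xi$ with $\vec0\le\xi\le L\ell$. Obtain $\xi'$ from $\xi$ by setting the coordinates in $J$ to zero. The distribution of $\xi'$ does not depend on $N$.

Let $x_t$ equal $t$ on $J$ and agree with $n^{b_k}$ elsewhere. Put $h(t)=\mathbb EV_q(x_t+\xi')$. By monotonicity, $h(t)\le V^N_q(x_t)\le h(t+LN)$. Lemma 18 then gives
$$h(2LN)\le V^N_q(x_{2LN})\le V^N_q(x_0)+O(1/n)\le h(LN)+O(1/n).$$

Put $n=D\nu$ for an integer $D\ge3$. Sum this inequality over $N=2^in$ for $0\le i<\nu$. For large $\nu$, all these values of $N$ are at most $2^{n/2}$. We obtain
$$V_q(\nu^{\mathrm{cl}_E(a)})\le h(2^\nu Ln)\le h(Ln)+O(1/D)\le V_q\big(((L+1)D\nu)^{b_k}\big)+O(1/D).$$

Finally, apply (7) for $m=k-1,\dots,1$. In each of these $k$ inequalities choose $D$ so large that the error is at most $\varepsilon/k$. Since $b_1=a$, this proves Lemma 15, and with it Lemma 6. ∎
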